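\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\T}{{\mathbf T}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\bd}{{\partial\Omega}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Sublinear equations and the $A_\infty$ condition]{Sublinear equations at the end-point\\ and the $A_\infty$ condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the end-point weighted norm inequality
\[ \Vert \G\nu\Vert_{L^q(\Omega,\sigma)}\le C\,\Vert\nu\Vert^{\frac1{p-1}},\qquad 0<q<p-1, \]
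where $\G$ is the Green operator of a linear or quasilinear elliptic operator of $p$-Laplace type with measurable coefficients. It governs the existence of solutions $u\in L^q(\Omega,\sigma)$ to the Dirichlet problem for
\[ -\operatorname{div}\A(x,\nabla u)=\sigma u^q,\qquad u>0. \]

In uniform domains with the capacity density condition, we prove that the best constant splits into local constants, which do not depend on the operator, and an explicit boundary integral with respect to $\A$-harmonic measure. The boundary integral alone gives a necessary and sufficient condition for all measures $\sigma$ if $p>n$, and for all locally regular $\sigma$ if $p\le n$.

We deduce that two operators have the same admissible coefficients $\sigma$ if and only if their harmonic measures are $A_\infty$-equivalent. Consequently, the end-point problem has no characterization in terms of capacities. For the Laplacian, the same result gives a characterization of uniform rectifiability.
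\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, and let $1<p<\infty$. We consider operators $-\operatorname{div}\A(x,\nabla u)$ of $p$-Laplace type with measurable coefficients (see Sec.~\ref{background}). For $p=2$ they include all real uniformly elliptic operators $-\operatorname{div}(A\nabla u)$. Let $\M^+(\Omega)$ be the class of nonnegative Radon measures in $\Omega$, and $\M_0$ the class of finite measures in $\M^+(\Omega)\cap W^{-1,p'}(\Omega)$. For $\nu\in\M_0$, we write $\Vert\nu\Vert=\nu(\Omega)$, and denote by $\G\nu\in W^{1,p}_0(\Omega)$ the solution of $-\operatorname{div}\A(x,\nabla u)=\nu$.

Throughout the paper,
\[ 0<q<p-1,\qquad \theta=\frac q{p-1},\qquad s=\frac1{1-\theta}=\frac{p-1}{p-1-q}. \]
Given $\sigma\in\M^+(\Omega)$, let $\varkappa(\sigma)\le+\infty$ be the least constant in the inequality
\begin{equation}\label{ineq}
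\int_\Omega(\G\nu)^q\,d\sigma\le\varkappa(\sigma)\,\Vert\nu\Vert^\theta,\qquad\forall\nu\in\M_0 .
\end{equation}
The corresponding boundary value problem is
\begin{equation}\label{pde}
\begin{cases}
-\operatorname{div}\A(x,\nabla u)=\sigma u^q,\quad u>0&\text{in }\Omega,\\
u=0&\text{on }\bd .
\end{cases}
\end{equation}
By a \emph{solution of finite mass} we mean a positive $\A$-superharmonic function $u\in L^q(\Omega,\sigma)$ with Riesz measure $u^q\sigma$, such that $\min(u,k)\in W^{1,p}_0(\Omega)$ for all $k>0$.

For linear operators with quasi-symmetric kernels satisfying the weak maximum principle, Verbitsky \cite{V1} proved that a solution $u\in L^r(\Omega,\sigma)$, $r>q$, exists exactly when $\int(\G\sigma)^{r/(1-q)}d\sigma<+\infty$. Solutions of finite mass form the end-point case $r=q$. Their existence is equivalent to \eqref{ineq} by the sublinear Schur lemma of Quinn and Verbitsky \cite{QV}; see \cite{CV}, \cite{H} for quasilinear equations. It was shown in \cite{V1} that the energy condition is not sufficient at the end-point, even together with testing on point masses. The known necessary conditions and sufficient conditions on $\G\sigma$ involve different Lorentz spaces \cite{QV}. The later existence criteria and pointwise estimates \cite{V2}, \cite{V3} are therefore stated in terms of the best constants themselves.

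Our goal is to determine how $\varkappa(\sigma)$ depends on the domain and the operator. We assume that $\Omega$ is a uniform domain with the capacity density condition. Lipschitz and NTA domains are examples. Let $\omega$ be the $\A$-harmonic measure on $\bd$, that is, the boundary Riesz measure of the capacitary potential of a fixed ball in $\Omega$. It is a doubling measure. For symmetric linear operators it is comparable to the usual elliptic measure with a fixed pole.

Set $\delta(x)=\operatorname{dist}(x,\bd)$, and
\[ S_x=\bd\cap B(x,5\delta(x)),\qquad\Gamma(\xi)=\{x\in\Omega\colon|x-\xi|<5\delta(x)\}. \]
For a doubling measure $\lambda$ on $\bd$, we define
\begin{equation}\label{T}
\T_\lambda\sigma(\xi)=\int_{\Gamma(\xi)}\frac{\delta(x)^{(p-n)\theta}}{\lambda(S_x)^{1-\theta}}\,d\sigma(x),\qquad\xi\in\bd .
\end{equation}
We also fix a decomposition of $\Omega$ into disjoint Whitney cubes $Q$, with side length $\ell(Q)$, and set
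\[ \W\nu(x)=\int_0^{\delta(x)/4}\Big[\frac{\nu(B(x,t))}{t^{n-p}}\Big]^{\frac1{p-1}}\frac{dt}t,\qquad
\varkappa_Q=\sup_{\Vert\nu\Vert\le1}\int_Q(\W\nu)^q\,d\sigma . \]
The supremum is over $\nu\in\M^+(\Omega)$, so the local constants $\varkappa_Q$ do not depend on $\A$. We call $\sigma$ \emph{locally regular} if there are $d>n-p$ and $M>0$ such that
\begin{equation}\label{reg}
\sigma(Q\cap B(x,t))\le M\,\big(t/\ell(Q)\big)^d\,\sigma(Q)
\end{equation}
for all Whitney cubes $Q$ and all balls $B(x,t)$. This puts no restriction on the masses $\sigma(Q)$. It holds with $d=n$ if $\sigma$ has a density which is uniformly comparable to a constant on each $Q$. If $p>n$, it holds for \emph{every} measure, with $d=0$.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded uniform domain with the capacity density condition. Let $0<q<p-1$, and let $\sigma\in\M^+(\Omega)$, $\sigma\ne0$.

(i) With constants of equivalence independent of $\sigma$,
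\begin{equation}\label{formula}
\varkappa(\sigma)^s\approx\int_\bd(\T_\omega\sigma)^s\,d\omega+\sum_Q\varkappa_Q^s .
\end{equation}

(ii) Problem \eqref{pde} has a solution of finite mass if and only if the right-hand side of \eqref{formula} is finite.

(iii) If $\sigma$ is locally regular, in particular if $p>n$, then \eqref{pde} has a solution of finite mass if and only if
\begin{equation}\label{crit}
\int_\bd(\T_\omega\sigma)^s\,d\omega<+\infty .
\end{equation}
\end{theorem}

To our knowledge this is new even for the Laplacian in a ball. It shows that the operator enters the problem only through $\omega$. The next theorem says that what matters is exactly the $A_\infty$ class of $\omega$. For doubling measures on $\bd$, we write $\lambda_2\in A_\infty(\lambda_1)$ if for every $\epsilon>0$ there is $\eta>0$ such that
\[ \lambda_1(E)\le\eta\,\lambda_1(S)\ \Longrightarrow\ \lambda_2(E)\le\epsilon\,\lambda_2(S) \]
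for all surface balls $S$ and Borel sets $E\subset S$. Let $\mathcal D$ be the class of measures whose density is constant on each Whitney cube.

\begin{theorem}\label{ainfty}
Let $\Omega$ and $q$ be as in Theorem~\ref{main}. Let $\A_1$, $\A_2$ be two operators with the same $p$, and with harmonic measures $\omega_1$, $\omega_2$. The following statements are equivalent.

(i) $\omega_2\in A_\infty(\omega_1)$.

(ii) For every $\sigma\in\M^+(\Omega)$, problem \eqref{pde} has a solution of finite mass for $\A_1$ if and only if it has one for $\A_2$.

(iii) For every $\sigma\in\mathcal D$, if \eqref{pde} has a solution of finite mass for $\A_1$, then it has one for $\A_2$.
\end{theorem}

If $\bd$ is Ahlfors regular of dimension $n-1$, and $\omega$ is replaced by surface measure, then \eqref{crit} becomes
\begin{equation}\label{surf}
\int_\bd\Big(\int_{\Gamma(\xi)}\delta(x)^{q+1-n}\,d\sigma(x)\Big)^{\frac{p-1}{p-1-q}}d\mathcal H^{n-1}(\xi)<+\infty .
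\end{equation}

\begin{cor}\label{geom}
(i) Let $\Omega$ be a bounded Lipschitz domain, and let $\sigma\neq0$ be locally regular. Then $-\Delta_pu=\sigma u^q$ has a solution of finite mass if and only if \eqref{surf} holds.

(ii) Let $p=2$, $n\ge3$, and let $\Omega$ be a bounded uniform domain with Ahlfors regular boundary. Then the equivalence in (i) holds for all locally regular $\sigma\ne0$ if and only if $\bd$ is uniformly rectifiable.
\end{cor}

\begin{remark}
For $p\le n$ and measures which are not locally regular, we do not evaluate $\varkappa_Q$. These are interior constants of the kind introduced by Cao and Verbitsky \cite{CV}. In that case Theorem~\ref{main} is a reduction to a single cube, and not a fully explicit criterion. Theorem~\ref{ainfty} has no such restriction.
\end{remark}

\begin{remark}
Let $\phi$ map the unit disc conformally onto a domain $D$, and let $0<q<1$. By Koebe's distortion theorem, $d\sigma=|\phi'|^2dx$ is locally regular. Since Green's function is conformally invariant, the inequality $\Vert\G\nu\Vert_{L^q(D,dx)}\le C\Vert\nu\Vert$ for the Laplacian in $D$ is equivalent to
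\[ \int_{|\xi|=1}\Big(\int_{\Gamma(\xi)}|\phi'(x)|^2(1-|x|)^{q-1}dx\Big)^{\frac1{1-q}}|d\xi|<+\infty . \]
By \cite{AB}, this means that $\phi$ lies in the Hardy--Sobolev space $H^t_{1/t}$, where $t=\frac2{1-q}$.
\end{remark}

The closest earlier result involving harmonic measure concerns the linear equation $p=2$, $q=1$. There Frazier and Verbitsky \cite{FV} related the existence of the gauge to the exponential integrability of a balayage. The norm in \eqref{crit} is a tent space norm \cite{CMS}, of the kind used by Luecking \cite{L} for Carleson embeddings. For other characterizations of the $A_\infty$ relation between linear elliptic measures in our class of domains, see \cite{CDMT}.

Our proof uses no kernel estimates and no boundary Harnack principle. The main step is Lemma~\ref{key}, which bounds a potential in terms of the density of its boundary flux. In Sec.~\ref{sec3} we prove Theorem~\ref{main}. In Sec.~\ref{sec4} we prove Theorem~\ref{ainfty} and Corollary~\ref{geom}, and give some counterexamples.

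\section{Nonlinear potentials and harmonic measure}\label{background}

We assume that $\A\colon\R^n\times\R^n\to\R^n$ is measurable in $x$, continuous in $z$, and that
\begin{gather*}
\A(x,z)\cdot z\ge\Lambda^{-1}|z|^p,\qquad|\A(x,z)|\le\Lambda|z|^{p-1},\qquad\A(x,tz)=t|t|^{p-2}\A(x,z),\\
(\A(x,z)-\A(x,z'))\cdot(z-z')>0\quad\text{for }z\ne z'.
\end{gather*}
We abbreviate $\A(x,\nabla u)$ to $\A(\nabla u)$. The standard facts recalled below can be found in \cite{HKM}.

Supersolutions are identified with their $\A$-superharmonic representatives, which are quasicontinuous. The Riesz measure of $u$ is $\mu[u]=-\operatorname{div}\A(\nabla u)$. Functions in $W^{1,p}_0(\Omega)$ are extended by zero. If $u\in W^{1,p}_0(\Omega)$ is a supersolution, then
\[ \int_\Omega\A(\nabla u)\cdot\nabla\varphi\,dx=\int_\Omega\varphi\,d\mu[u] \]
for all quasicontinuous $\varphi\in W^{1,p}_0(\Omega)$. The operator $\G$ is order preserving, and $\G(t\nu)=t^{1/(p-1)}\G\nu$. We call the functions $\G\nu$, $\nu\in\M_0$, \emph{potentials}.

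We need two cases of the obstacle problem. If $f\in W^{1,p}_0(\Omega)$ is continuous and nonnegative, there is a least supersolution $R\in W^{1,p}_0(\Omega)$ with $R\ge f$. It is continuous, it is $\A$-harmonic in $\{R>f\}$, and $\Vert\nabla R\Vert_{L^p}\le C\Vert\nabla f\Vert_{L^p}$. If $U\Subset\Omega$ is open, there is a least supersolution $e_U\in W_0^{1,p}(\Omega)$ with $e_U\ge1$ in $U$. It satisfies $0\le e_U\le1$, it is $\A$-harmonic in $\Omega\setminus\overline U$, and $\Vert\mu[e_U]\Vert\le C\capa_p(\overline U,\Omega)$.

Let $B_x=B(x,\delta(x)/8)$. The next theorem is due to Kilpel\"ainen and Mal\'y \cite{KM}; see \cite[Ch.~21]{HKM} for the full range of $p$.

\begin{theorem}\label{km}
If $u\ge0$ is $\A$-superharmonic in $\Omega$ and $\nu=\mu[u]$, then
\[ c\,\W\nu(x)\le u(x)\le C\inf_{B_x}u+C\,\W\nu(x),\qquad x\in\Omega . \]
\end{theorem}

For $\xi\in\bd$, let $S(\xi,r)=\bd\cap B(\xi,r)$. Radii will be at most $30\diam\Omega$. The domain is \emph{uniform} if the following two conditions hold. Every $B(\xi,r)$ contains a point $a=a(\xi,r)\in\Omega$ with $\delta(a)\ge cr$. Any $x,y\in\Omega$ can be joined by a chain of at most $C\log\big(2+|x-y|/\min(\delta(x),\delta(y))\big)$ balls $B_z$. The \emph{capacity density condition} means that
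\[ \capa_p\big(\overline{B(\xi,r)}\setminus\Omega,\,B(\xi,2r)\big)\ge c\,r^{n-p}. \]
It always holds if $p>n$. By Maz'ya's inequality \cite[Ch.~14]{Maz}, it yields
\begin{equation}\label{mazya}
\int_{B(\xi,r)}|f|^p\,dx\le Cr^p\int_{B(\xi,r)}|\nabla f|^p\,dx,\qquad f\in W^{1,p}_0(\Omega).
\end{equation}
From now on $\Omega$ has all these properties, and $x_0\in\Omega$ is fixed. Constants may depend on $n,p,q,\Lambda,\Omega$ and $x_0$.

The \emph{boundary flux} of a potential $u$ is the distribution
\[ \langle\beta[u],\varphi\rangle=\int_\Omega\varphi\,d\mu[u]-\int_\Omega\A(\nabla u)\cdot\nabla\varphi\,dx,\qquad\varphi\in C^1_c(\R^n). \]
It is supported on $\bd$, and $\beta[tu]=t^{p-1}\beta[u]$. The following lemma is a boundary form of the inverse maximum principle (cf.\ \cite{DP}).

\begin{lemma}\label{flux}
If $u$ is a potential, then $\beta[u]$ is a nonnegative measure of total mass $\Vert\mu[u]\Vert$. If $u\ge v$ are potentials, then $\beta[u]\ge\beta[v]$.
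\end{lemma}

\begin{proof}
Let $F=\A(\nabla u)-\A(\nabla v)$ and $h_\epsilon=\min((u-v)/\epsilon,1)$. Then $F\cdot\nabla h_\epsilon\ge0$, so for $\varphi\ge0$,
\[ \int h_\epsilon\,F\cdot\nabla\varphi\,dx\le\int F\cdot\nabla(\varphi h_\epsilon)\,dx\le\int\varphi\,d\mu[u]. \]
Since $F=0$ a.e.\ on $\{u=v\}$, the left-hand side tends to $\int F\cdot\nabla\varphi\,dx$ as $\epsilon\to0$. Hence
\[ \langle\beta[u]-\beta[v],\varphi\rangle\ge-\int_\Omega\varphi\,d\mu[v]. \]
Multiply $\varphi$ by cut-off functions which equal $1$ near $\bd$, and whose supports shrink to $\bd$. The left-hand side does not change, and the right-hand side tends to zero. Thus $\beta[u]\ge\beta[v]$. Taking $v=0$ gives $\beta[u]\ge0$. Taking $\varphi=1$ near $\overline\Omega$ gives the total mass.
\end{proof}

\begin{lemma}\label{log}
For every potential $u$ and every $x\in\Omega$,
\[ \big(\inf_{B_x}u\big)^{p-1}\le C\,\delta(x)^{p-n}\,\beta[u](S_x). \]
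\end{lemma}

\begin{proof}
We use Moser's logarithmic test function. Let $r=\delta(x)=|x-\xi|$, where $\xi\in\bd$. Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B(\xi,2r)$, supported in $B(\xi,4r)\subset B(x,5r)$, and such that $|\nabla\zeta|\le C/r$. Take any $\epsilon>0$ with $\epsilon^{p-1}\ge r^{p-n}\beta[u](S_x)$, and set $\varphi=\zeta^p(u+\epsilon)^{1-p}$. Since $\varphi-\epsilon^{1-p}\zeta^p\in W^{1,p}_0(\Omega)$,
\[ \int\A(\nabla u)\cdot\nabla\varphi\,dx=\int\varphi\,d\mu[u]-\epsilon^{1-p}\int\zeta^p\,d\beta[u]\ge-r^{n-p}. \]
For $f=\log(1+u/\epsilon)\in W^{1,p}_0(\Omega)$, this gives
\[ \frac{p-1}\Lambda\int\zeta^p|\nabla f|^p\,dx\le p\Lambda\int\zeta^{p-1}|\nabla f|^{p-1}|\nabla\zeta|\,dx+r^{n-p}. \]
By Young's inequality and \eqref{mazya}, $\int_{B(\xi,2r)}f^p\,dx\le Cr^n$. Since $B_x\subset B(\xi,2r)$, we get $\inf_{B_x}f\le C$, that is, $\inf_{B_x}u\le C\epsilon$.
\end{proof}

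We write $e_x=e_{B_x}$, and define
\[ g=e_{x_0},\qquad\omega=\beta[g]. \]
The function $g$ is $\A$-harmonic off $\overline{B_{x_0}}$, and comparable to $1$ on compact subsets of $\Omega$. Hence it satisfies Harnack's inequality on every ball $B_z$. By chaining, for some $N$,
\begin{equation}\label{chain}
g(y)\le C\Big(2+\frac{|x-y|}{\min(\delta(x),\delta(y))}\Big)^Ng(x),\qquad x,y\in\Omega .
\end{equation}

Estimates of the following type go back to \cite{CFMS} for linear operators, and to \cite{EL} for quasilinear ones. We give a proof under our assumptions. Its first step is a variant of an argument in \cite{AHL}.

\begin{lemma}\label{cfms}
Let $\xi\in\bd$ and $a=a(\xi,r)$. Then $\omega(S(\xi,r))\approx r^{n-p}g(a)^{p-1}$. In particular, $\omega$ is doubling, and
\begin{equation}\label{gomega}
\omega(S_x)\approx\delta(x)^{n-p}g(x)^{p-1},\qquad x\in\Omega .
\end{equation}
If $r\le r_0=\delta(x_0)/20$, then also
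\begin{equation}\label{carleson}
\sup_{B(\xi,4r)}g\le C\,g(a),\qquad\int_{B(\xi,3r)}|\nabla g|^p\,dx\le C\,r^{n-p}g(a)^p .
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le r_0$. By Lemma~\ref{flux}, $g$ is a nonnegative subsolution in $B(\xi,16r)$. The local maximum principle for subsolutions and \eqref{chain} give, for each $\tau>0$,
\[ \sup_{B(\xi,4r)}g^\tau\le\frac{C_\tau}{r^n}\int_{B(\xi,8r)}g^\tau\,dy\le\frac{C_\tau\,g(a)^\tau}{r^n}\int_{\Omega\cap B(\xi,8r)}\Big(\frac r{\delta(y)}\Big)^{N\tau}dy . \]
The set $\bd$ is porous, so $|\{y\in B(\xi,8r)\colon\delta(y)<tr\}|\le Ct^\gamma r^n$ for some $\gamma>0$. Choosing $\tau<\gamma/N$, we obtain the first estimate in \eqref{carleson}. The second follows by Caccioppoli's inequality. Testing $\beta[g]$ on a cut-off function, we deduce
\[ \omega(S(\xi,r))\le\frac Cr\int_{B(\xi,2r)}|\nabla g|^{p-1}dx\le C\,r^{n-p}g(a)^{p-1}. \]
For $r>r_0$ this upper bound is trivial, since $g(a)\approx1$.

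For the lower bound, let $x=a(\xi,r/6)$, so that $S_x\subset S(\xi,r)$, and apply Lemma~\ref{log} and \eqref{chain} to $g$. Doubling and \eqref{gomega} now follow from \eqref{chain}, because $S(\xi,4\delta(x))\subset S_x\subset S(\xi,6\delta(x))$ when $\xi$ is a boundary point nearest to $x$.
\end{proof}

We write $\langle\psi\rangle_x=\omega(S_x)^{-1}\int_{S_x}\psi\,d\omega$. In the next lemma it is essential that the power $\theta$ is inside the average. Lemma~\ref{log} alone would put it outside, and would lead only to a weak-type inequality.

\begin{lemma}\label{key}
Let $u=\G\nu$, and let $b$ be the density of the absolutely continuous part of $\beta[u]$ with respect to $\omega$. Then $\int b\,d\omega\le\Vert\nu\Vert$, and
\[ \big(\inf_{B_x}u\big)^q\le C\,g(x)^q\,\langle b^\theta\rangle_x,\qquad x\in\Omega . \]
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{flux}. By Harnack's inequality and the minimality of $e_x$, we have $g\ge c\,g(x)\,e_x$. By Lemma~\ref{flux},
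\[ \beta[e_x]=k\,\omega,\qquad\text{where}\quad0\le k\le C\,g(x)^{1-p}. \]
Lemma~\ref{log} applied to $e_x$, together with \eqref{gomega}, gives $\langle k\rangle_x\ge c\,g(x)^{1-p}$. Therefore
\[ \langle k^\theta\rangle_x\ge\Vert k\Vert_{L^\infty(\omega)}^{\theta-1}\langle k\rangle_x\ge c\,g(x)^{-q}. \]
Let $m=\inf_{B_x}u$. Then $u\ge m\,e_x$, so $m^{p-1}k\le b$ $d\omega$-a.e., again by Lemma~\ref{flux}. Raise this to the power $\theta$ and average over $S_x$.
\end{proof}

The last lemma provides test measures for \eqref{ineq}.

\begin{lemma}\label{test}
For every surface ball $S(\xi,r)$ there is $\nu\in\M_0$ such that
\[ \G\nu\ge g\ \text{ in }\Omega\cap B(\xi,r),\qquad\Vert\nu\Vert\le C\,\omega(S(\xi,r)). \]
\end{lemma}

\begin{proof}
If $r>r_0$, take $\nu=\mu[g]$. Suppose $r\le r_0$, and let $a=a(\xi,r)$. For $i=1,2$, let $0\le\zeta_i\le1$ be smooth, equal to $1$ on $B(\xi,ir)$, supported in $B(\xi,(i+1)r)$, and such that $|\nabla\zeta_i|\le C/r$.

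Let $R$ be the least supersolution above $\zeta_1g$, and let $\nu=\mu[R]$. Then $0<R\le g$, and $R=g$ in $\Omega\cap B(\xi,r)$. The measure $\nu$ is carried by $B(\xi,2r)$. By \eqref{carleson},
\[ \int_\Omega|\nabla R|^p\,dx\le C\,r^{n-p}g(a)^p . \]
Set $F=\A(2\nabla g)-\A(\nabla R)$ and $h_\epsilon=\min((2g-R)/\epsilon,1)$. Since $\mu[g]$ vanishes on $B(\xi,3r)$, and $F\cdot\nabla h_\epsilon\ge0$, H\"older's inequality gives
\[ \int h_\epsilon\,d\nu=-\int F\cdot\nabla(\zeta_2h_\epsilon)\,dx\le\int|F|\,|\nabla\zeta_2|\,dx\le C\,r^{n-p}g(a)^{p-1}. \]
As $\epsilon\downarrow0$, we have $h_\epsilon\uparrow1$ in $\Omega$. By Lemma~\ref{cfms}, $\Vert\nu\Vert\le C\omega(S(\xi,r))$. In particular $\nu\in\M_0$ and $R=\G\nu$.
\end{proof}

\section{Weighted norm inequalities and solutions of finite mass}\label{sec3}

For a doubling measure $\lambda$ on $\bd$, we write $N_\lambda(\sigma)=\Vert\T_\lambda\sigma\Vert_{L^s(\lambda)}$. The exponent conjugate to $s$ is $1/\theta$. By Fubini's theorem, for $\psi\ge0$,
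\begin{equation}\label{dual}
\int_\bd\psi\,\T_\lambda\sigma\,d\lambda=\int_\Omega\delta(x)^{(p-n)\theta}\Big[\lambda(S_x)^{\theta-1}\int_{S_x}\psi\,d\lambda\Big]d\sigma(x).
\end{equation}
In particular, by \eqref{gomega},
\begin{equation}\label{dual2}
\int_\bd\psi\,\T_\omega\sigma\,d\omega\approx\int_\Omega g(x)^q\,\langle\psi\rangle_x\,d\sigma(x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with the upper estimate in statement (i). Let $\nu\in\M_0$. By Theorem~\ref{km} and Lemma~\ref{key},
\[ (\G\nu(x))^q\le C\,g(x)^q\langle b^\theta\rangle_x+C\,(\W\nu(x))^q,\qquad x\in\Omega . \]
By \eqref{dual2} and H\"older's inequality, the integral of the first term with respect to $\sigma$ is at most $CN_\omega(\sigma)\Vert\nu\Vert^\theta$. The sets $Q^*=\bigcup_{x\in Q}B(x,\delta(x)/4)\Subset\Omega$ have bounded overlap, and the values of $\W\nu$ on $Q$ depend only on the restriction of $\nu$ to $Q^*$. Hence
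\[ \int_\Omega(\W\nu)^q\,d\sigma\le\sum_Q\varkappa_Q\,\nu(Q^*)^\theta\le C\Big(\sum_Q\varkappa_Q^s\Big)^{1/s}\Vert\nu\Vert^\theta . \]
This proves the upper estimate in \eqref{formula}.

For the lower estimate we treat the two terms separately. Take finitely many cubes $Q$, measures $\nu_Q$ on $Q^*$ with $\Vert\nu_Q\Vert\le1$, and numbers $t_Q\ge0$ with $\sum t_Q=1$. Let $\nu=\sum t_Q\nu_Q$. Its mollifications $\nu^\epsilon$ belong to $\M_0$, and $\W\nu\le\liminf_{\epsilon\to0}\W\nu^\epsilon$. By Theorem~\ref{km} and Fatou's lemma,
\[ \sum_Qt_Q^\theta\int_Q(\W\nu_Q)^q\,d\sigma\le\int_\Omega(\W\nu)^q\,d\sigma\le C\varkappa(\sigma). \]
Taking the supremum over $\nu_Q$ and $t_Q$, we get $(\sum\varkappa_Q^s)^{1/s}\le C\varkappa(\sigma)$.

Next let $0\le\psi\in L^{1/\theta}(\omega)$, and set $E_k=\{x\in\Omega\colon\langle\psi\rangle_x>2^k\}$ for $k\in\mathbb Z$. By Vitali's covering lemma there are points $x_{kj}\in E_k$ such that the balls $B(x_{kj},5\delta(x_{kj}))$ are disjoint for fixed $k$, and the balls $B_{kj}=B(x_{kj},25\delta(x_{kj}))$ cover $E_k$. By the definition of $E_k$,
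\[ \sum_j\omega(S_{x_{kj}})\le2^{1-k}\int_{\{\psi>2^{k-1}\}}\psi\,d\omega . \]
By Lemma~\ref{test} and doubling, there are $\nu_{kj}\in\M_0$ such that $\G\nu_{kj}\ge g$ in $\Omega\cap B_{kj}$, and $\Vert\nu_{kj}\Vert\le C\omega(S_{x_{kj}})$. Since $1/\theta>1$,
\[ \sum_{k,j}2^{k/\theta}\Vert\nu_{kj}\Vert\le C\int_\bd\psi\sum_{2^k<2\psi}2^{k(1/\theta-1)}\,d\omega\le C\int_\bd\psi^{1/\theta}\,d\omega . \]
Let $\nu^{(m)}\in\M_0$ be finite partial sums which increase to $\sum_{k,j}2^{k/\theta}\nu_{kj}$. Since $\G$ is order preserving and homogeneous, $\lim_m(\G\nu^{(m)})^q\ge2^kg^q$ on $E_k$ for every $k$. By monotone convergence,
\[ \int_\Omega g(x)^q\langle\psi\rangle_x\,d\sigma(x)\le2\lim_{m\to\infty}\int_\Omega(\G\nu^{(m)})^q\,d\sigma\le C\varkappa(\sigma)\Vert\psi\Vert_{L^{1/\theta}(\omega)} . \]
By \eqref{dual2} and duality, $N_\omega(\sigma)\le C\varkappa(\sigma)$. Statement (i) is proved.

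\smallskip
For statement (ii), it remains to show that a solution of finite mass exists if and only if $\varkappa(\sigma)<+\infty$. This is the sublinear Schur lemma of \cite{QV}, \cite{CV}, \cite{H}. We include the argument in our setting. It uses three known facts.

(a) A Radon measure which vanishes on sets of zero $p$-capacity is the limit of an increasing sequence of compactly supported measures in $\M_0$ \cite{D}.

(b) If nonnegative $\A$-superharmonic functions $u_j$ converge a.e.\ to an $\A$-superharmonic function $u$, then $\mu[u_j]\to\mu[u]$ weakly \cite{TW}.

(c) If $v\ge0$ is $\A$-superharmonic, then $\mu[\min(v,k)]\ge\chi_{\{v<k\}}\mu[v]$. Indeed, $v$ is locally a renormalized solution, and $\chi_{\{v<\infty\}}\mu[v]$ vanishes on sets of zero capacity; see \cite{KKT}, \cite{DMOP}. For $p>n$ the function $v$ is continuous, and the inequality is immediate.

Suppose $v$ is a solution of finite mass, and let $\mu=v^q\sigma$ and $v_k=\min(v,k)$. Let $u=\G\nu$ and $t>0$. Using the test function $\varphi=\min((u-tv_k)_+/\epsilon,1)$ and the monotonicity of $\A$, we get
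\[ t^{p-1}\int\varphi\,d\mu[v_k]\le\int\varphi\,d\nu\le\Vert\nu\Vert . \]
Apply (c), and let $\epsilon\to0$ and $k\to\infty$. Since $v<+\infty$ $d\sigma$-a.e., this gives $\mu(\{u>tv\})\le t^{1-p}\Vert\nu\Vert$. Integrating in $t$, we obtain
\[ \int_\Omega u^q\,d\sigma=\int_\Omega(u/v)^q\,d\mu\le s\,\Vert\mu\Vert^{1-\theta}\Vert\nu\Vert^\theta . \]

Conversely, suppose $\varkappa=\varkappa(\sigma)<+\infty$. Applying \eqref{ineq} to $\mu[e_U]$, where $U$ shrinks to a compact set of zero capacity, we see that $\sigma$ vanishes on such sets. Let $0\ne\sigma_0\le\sigma_1\le\cdots$ be given by (a). Define
\[ u_0=\epsilon\,\G\sigma_0,\qquad\nu_j=\min(u_j,j+1)^q\,\sigma_j,\qquad u_{j+1}=\G\nu_j . \]
We have $\G\sigma_0\ge c_0>0$ on the support of $\sigma_0$. Hence $u_1\ge(c_0\epsilon)^\theta\G\sigma_0\ge u_0$ for small $\epsilon$, and by induction $u_j$ increases. It follows that
\[ \Vert\nu_j\Vert\le\int_\Omega u_{j+1}^q\,d\sigma\le\varkappa\Vert\nu_j\Vert^\theta , \]
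so $\Vert\nu_j\Vert\le\varkappa^s$. Consequently $\int|\nabla\min(u_{j+1},k)|^p\,dx\le\Lambda k\varkappa^s$. Thus the truncations of $u=\lim u_j$ lie in $W^{1,p}_0(\Omega)$. In particular $u\not\equiv+\infty$, so $u$ is $\A$-superharmonic. By (b) and monotone convergence, $\mu[u]=u^q\sigma$ and $\int u^q\,d\sigma\le\varkappa^s$. Statement (ii) is proved.

\smallskip
Finally, suppose that \eqref{reg} holds. Fix $0<\epsilon<d-n+p$, and let $t_j=2^{-j}\sup_Q\delta$. For $x\in Q$,
\[ (\W\nu(x))^{p-1}\le C\sum_{j\ge0}2^{j\epsilon}\,t_j^{p-n}\,\nu(B(x,t_j)). \]
By Fubini's theorem and \eqref{reg}, $\int_Q(\W\nu)^{p-1}d\sigma\le C\ell(Q)^{p-n}\sigma(Q)\Vert\nu\Vert$, where $C$ now depends also on $d$ and $M$. H\"older's inequality then gives
\begin{equation}\label{local}
\varkappa_Q\le C\,\ell(Q)^{(p-n)\theta}\sigma(Q).
\end{equation}
Let $\sigma_Q=\chi_Q\sigma$. All the sets $S_x$, $x\in Q$, lie in a surface ball $S$ of radius $C\ell(Q)$, and $\omega(S_x)\approx\omega(S)$. Taking $\psi=\omega(S)^{-\theta}\chi_S$ in \eqref{dual}, we see that the right-hand side of \eqref{local} is at most $CN_\omega(\sigma_Q)$. Since $s>1$,
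\[ \sum_Q\varkappa_Q^s\le C\int_\bd\sum_Q(\T_\omega\sigma_Q)^s\,d\omega\le C\int_\bd(\T_\omega\sigma)^s\,d\omega . \]
Statement (iii) now follows from (ii).
\end{proof}

\section{The $A_\infty$ condition and some counterexamples}\label{sec4}

In this section $\lambda_1,\lambda_2$ are doubling measures on $\bd$, and constants may depend on them. We write $\T_i$ and $N_i$ for $\T_{\lambda_i}$ and $N_{\lambda_i}$. Let $M_i$ be the uncentered maximal operator over surface balls with respect to $\lambda_i$. It is bounded on $L^{1/\theta}(\lambda_i)$. By duality, for any surface balls $S_j$ and functions $\varphi_j\ge0$,
\begin{equation}\label{avg}
\Big\Vert\sum_j\frac{\chi_{S_j}}{\lambda_i(S_j)}\int_{S_j}\varphi_j\,d\lambda_i\Big\Vert_{L^s(\lambda_i)}\le C\,\Big\Vert\sum_j\varphi_j\Big\Vert_{L^s(\lambda_i)} .
\end{equation}
Indeed, the integral of the sum on the left against $\psi\ge0$ is at most $\int(\sum\varphi_j)M_i\psi\,d\lambda_i$.

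\begin{prop}\label{tent}
(i) If $\lambda_2\in A_\infty(\lambda_1)$, then $N_1(\sigma)\approx N_2(\sigma)$ for all $\sigma\in\M^+(\Omega)$.

(ii) If $N_1(\sigma)<+\infty$ implies $N_2(\sigma)<+\infty$ for all $\sigma\in\mathcal D$, then $\lambda_2\in A_\infty(\lambda_1)$.
\end{prop}

\begin{proof}
Suppose $\lambda_2\in A_\infty(\lambda_1)$. Then $\lambda_2=w\lambda_1$. By doubling, the $A_\infty$ condition applies also to the sets $S=S_x$. Let $\eta$ correspond to $\epsilon=\frac12$ for these sets. By Chebyshev's inequality, $w\le\eta^{-1}\lambda_2(S)/\lambda_1(S)$ on a subset of $S$ of $\lambda_2$-measure at least $\frac12\lambda_2(S)$. Hence
\begin{equation}\label{hell}
\int_Sw^{-t}\,d\lambda_2\ge c\,\lambda_1(S)^t\lambda_2(S)^{1-t},\qquad0<t<1 .
\end{equation}
Given $\psi_1\ge0$, set $\psi_2=w^{-\theta}M_1\psi_1$. Then $\Vert\psi_2\Vert_{L^{1/\theta}(\lambda_2)}\le C\Vert\psi_1\Vert_{L^{1/\theta}(\lambda_1)}$. By \eqref{hell} with $t=\theta$,
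\[ \lambda_2(S)^{\theta-1}\int_S\psi_2\,d\lambda_2\ge c\,\lambda_1(S)^{\theta-1}\int_S\psi_1\,d\lambda_1 . \]
In view of \eqref{dual}, $N_1\le CN_2$. The reverse inequality follows in the same way, with $\psi_1=w^\theta M_2\psi_2$ and $t=1-\theta$.

We turn to (ii). The hypothesis implies that $N_2\le CN_1$ on $\mathcal D$. Otherwise there would be $\sigma_j\in\mathcal D$ with $N_1(\sigma_j)\le2^{-j}$ and $N_2(\sigma_j)\ge j$, and their sum would contradict it.

We use a construction similar to the good covers of \cite{KKPT}. Fix an integer $m\ge1$. Let $H>1$ be a large constant, depending only on the doubling constant of $\lambda_1$. Let $S_0=S(\xi_0,R)$, and let $E\subset S_0$ satisfy $\lambda_1(E)<\eta\lambda_1(S_0)$. We may assume that $R\le2\diam\Omega$ and, by outer regularity, that $E$ is relatively open. Set $\rho(S)=\lambda_1(E\cap S)/\lambda_1(S)$. If $\eta=\eta(m)$ is small enough, then $\rho(S(\xi,t))\le H^{-m}$ for all $\xi\in S_0$ and $t\ge R$.

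For $\xi\in E$ and $1\le j\le m$, let $r$ be the largest of the numbers $2^{-i}R$, $i\ge1$, for which $S=S(\xi,r)$ satisfies $\rho(S)>H^{-j}$. It exists because $E$ is open. By maximality and doubling,
\begin{equation}\label{stop}
\rho(S(\xi,t))\le CH^{-j},\qquad t\ge r .
\end{equation}
Let $O_j$ be the union of all surface balls $S'$ with $\rho(S')>H^{-j}$. Then $\emptyset=O_0\subset O_1\subset\cdots$, and $S\subset O_j$. If $S'$ meets $S$ and has radius $r'\ge r$, then \eqref{stop} with $t=3r'$ gives $\rho(S')\le CH^{-j}\le H^{1-j}$. So $S\cap O_{j-1}$ is covered by balls $S'\subset S(\xi,3r)$ with $\rho(S')>H^{1-j}$. By Vitali's lemma and \eqref{stop},
\[ \lambda_1(S\cap O_{j-1})\le CH^{j-1}\lambda_1(E\cap S(\xi,3r))\le CH^{-1}\lambda_1(S)\le\tfrac12\lambda_1(S). \]

For each $j$, choose a disjoint family $\mathcal F_j$ of these balls $S$ such that the balls $5S$ cover $E$. Let $\mathcal F$ be the disjoint union of $\mathcal F_1,\dots,\mathcal F_m$. The sets $F_S=S\setminus O_{j-1}$, for $S\in\mathcal F_j$ and $1\le j\le m$, are pairwise disjoint, and $\lambda_1(F_S)\ge\frac12\lambda_1(S)$.

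For $S=S(\xi,r)\in\mathcal F$, let $\sigma_S$ be the uniform measure of total mass $r^{(n-p)\theta}\lambda_2(S)^{1/s}$ on the Whitney cube containing $a(\xi,r)$. Let $\sigma=\sum_{S\in\mathcal F}\sigma_S$. Each cube is used finitely many times, so $\sigma\in\mathcal D$. For a fixed dilate $S^*\supset5S$ of $S$, both $\T_1\sigma_S$ and $\T_2\sigma_S$ vanish off $S^*$. By doubling,
\[ \T_1\sigma_S\le C\Big(\frac{\lambda_2(S)}{\lambda_1(S)}\Big)^{1/s}\chi_{S^*},\qquad\int_{S^*}\T_2\sigma_S\,d\lambda_2\ge c\,\lambda_2(S^*). \]
Apply \eqref{avg} to the balls $S^*$, with $i=2$ and $\varphi_S=\T_2\sigma_S$. This gives
\[ m\,\lambda_2(E)^{1/s}\le\Big\Vert\sum_{S\in\mathcal F}\chi_{S^*}\Big\Vert_{L^s(\lambda_2)}\le CN_2(\sigma). \]
Apply it again with $i=1$ and $\varphi_S=(\lambda_2(S)/\lambda_1(S))^{1/s}\chi_{F_S}$. This gives
\[ N_1(\sigma)^s\le C\sum_{S\in\mathcal F}\lambda_2(S)\le C\,m\,\lambda_2(S_0). \]
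Since $N_2(\sigma)\le CN_1(\sigma)$, we conclude that $\lambda_2(E)\le Cm^{1-s}\lambda_2(S_0)$. Here $s>1$ and $m$ is arbitrary, so $\lambda_2\in A_\infty(\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ainfty}]
The constants $\varkappa_Q$ are the same for both operators. Hence (i) implies (ii), by Theorem~\ref{main}(ii) and Proposition~\ref{tent}(i). Clearly (ii) implies (iii). Measures in $\mathcal D$ are locally regular, so (iii) implies (i), by Theorem~\ref{main}(iii) and Proposition~\ref{tent}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geom}]
In both cases $\Omega$ is uniform and satisfies the capacity density condition. Let $\lambda$ be surface measure. Then $\lambda(S_x)\approx\delta(x)^{n-1}$, and $(p-n)\theta+(n-1)(\theta-1)=q+1-n$. Thus \eqref{surf} says that $N_\lambda(\sigma)<+\infty$. By Theorem~\ref{main}(iii) and Proposition~\ref{tent}, it characterizes solvability for all locally regular $\sigma$ if and only if $\omega\in A_\infty(\lambda)$.

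For the $p$-Laplacian in a Lipschitz domain, $\omega\in A_\infty(\lambda)$ by a theorem of Lewis and Nystr\"om \cite{LN}. For the Laplacian in a uniform domain with Ahlfors regular boundary, $\omega\in A_\infty(\lambda)$ if and only if $\bd$ is uniformly rectifiable. This is due to Hofmann and Martell \cite{HM}, and to Hofmann, Martell and Uriarte-Tuero \cite{HMU}.
\end{proof}

We finish with two counterexamples. The first shows that the boundary integral in \eqref{formula} is not controlled by the local constants. Consider the $p$-Laplacian in the unit ball, with
\[ d\sigma=\delta(x)^{-1-q}\,\big(\log(e/\delta(x))\big)^{-\gamma}\,dx . \]
Condition \eqref{surf} holds exactly when $\gamma>1$. On the other hand, \eqref{local} gives $\varkappa_Q^s\le C\ell(Q)^{n-1}(\log(e/\ell(Q)))^{-\gamma s}$. Hence $\sum\varkappa_Q^s<+\infty$ for all $\gamma>1-\theta$.

The second shows that solvability at the end-point is not preserved by a bounded change of the coefficients.

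\begin{cor}\label{unstable}
Let $0<q<1$, and let $\Omega$ be the unit disc. There are a symmetric uniformly elliptic matrix $A$ and a locally bounded function $\sigma\ge0$ such that $-\Delta u=\sigma u^q$ has a solution of finite mass, but $-\operatorname{div}(A\nabla u)=\sigma u^q$ does not. The same is true, with another $\sigma$, if the two operators are interchanged.
\end{cor}

\begin{proof}
By \cite{CFK}, there is such a matrix whose elliptic measure is singular with respect to arc length. Apply Theorem~\ref{ainfty} to the two operators in either order.
\end{proof}

The two operators in Corollary~\ref{unstable} have comparable Dirichlet forms. Hence they give comparable capacities to all condensers, and comparable energies to all measures. No condition which depends only on these quantities, up to constant factors, can characterize \eqref{ineq}.

\end{document}
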